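\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf g}
\newcommand{\Gh}{\widehat{\mathbf g}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rich}{\widehat{\operatorname{Ric}}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Uniqueness of the Bekenstein black hole]{Uniqueness of the Bekenstein black hole among static or rotating spacetimes with conformal scalar hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider asymptotically flat black holes, static or stationary and circular, for the Einstein equations with a conformally coupled scalar field. The field is allowed to diverge at the horizon. In four dimensions, we show that the Bocharova--Bronnikov--Melnikov--Bekenstein solution is the only one with connected horizon and non-zero field. In particular, it has no rotating counterpart in this class. In higher dimensions the field vanishes, whatever the number of horizons. This removes the spherical symmetry from theorems of Xanthopoulos--Zannias, Xanthopoulos--Dialynas and Klim\v c\'{\i}k. In four dimensions, connectedness is necessary: we give explicit static solutions without struts having any number of horizons.
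\end{abstract}

\maketitle

\section{Introduction}

A {\em conformal scalar field} on an $(n+1)$-dimensional spacetime $(\mathcal V,\G)$, $n\ge3$, is a function $\phi$ solving the conformally invariant wave equation. After multiplying $\phi$ by a constant, the Einstein equations with this source are
\begin{equation}\label{field}
R=0,\qquad \Box\phi=0,\qquad (1-\phi^2)\Ric=T(\phi),
\end{equation}
where $\Ric$ and $R$ are the Ricci and scalar curvatures of $\G$ and
$$
T(u)=\frac{2(n+1)}{n-1}\,du\otimes du-\frac{2}{n-1}|du|^2\,\G-2u\nabla du .
$$
We study equilibrium configurations of the form
\begin{equation}\label{form}
\mathcal V=\R\times M,\qquad \G=-V^2dt^2+g_{ab}(dx^a+\beta^adt)(dx^b+\beta^bdt).
\end{equation}
Here $(M,g)$ is a connected orientable Riemannian $n$-manifold without boundary, and $V>0$ and $\phi$ are smooth functions on $M$. The shift is $\beta=\sum_I\omega^I\eta_I$, where the $\eta_I$ are commuting Killing fields of $g$ which annihilate $V$, $\phi$ and the smooth functions $\omega^I$. The case $\beta=0$ is that of a {\em static} spacetime, and then no spatial symmetry is assumed. For $n=3$ and one rotational field $\eta$, (\ref{form}) is the general {\em circular} stationary and axisymmetric metric. The Kerr and Myers--Perry metrics are of this form.

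We call a solution of (\ref{field}) of the form (\ref{form}) a {\em black hole exterior} if the following conditions hold.
\begin{itemize}
\item[(A)] There is a closed subset $E\subset M$, diffeomorphic to $\{|x|\ge R_0\}\subset\R^n$, on which $g_{ab}-\delta_{ab}$, $V-1$, $\beta^a$ and $\phi$ are $O(|x|^{2-n})$, with the corresponding decay for two derivatives.
\item[(B)] For each $v>0$, the set $\{V\ge v\}\setminus\operatorname{int}E$ is compact.
\item[(C)] The invariant $\mathcal K=R_{\mu\nu}R^{\mu\nu}$ is bounded on $M$, and $\int_{\{V=v\}}|\nabla V|$ stays bounded when $v\to0$ through regular values of $V$.
\end{itemize}
The ends of $M$ other than $E$ will be called the {\em horizons}, and we say that the horizon is {\em connected} when there is exactly one of them. Conditions (B) and (C) are all that we retain of the regularity of a Killing horizon with compact sections. They cover the non-degenerate case, where $V$ vanishes on a compact boundary of $M$, and the degenerate case, where $V$ decays exponentially along a cylindrical end. Nothing is required of $\phi$ at the horizons, and (\ref{field}) is imposed only outside them.

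The basic example was found, for $n=3$, by Bocharova, Bronnikov and Melnikov \cite{BBM} and by Bekenstein \cite{B1,B2}:
\begin{equation}\label{BBMB}
M=\R^3\setminus\{0\},\quad \phi=\frac m{|x|},\quad g=(1+\phi)^2\delta,\quad V=\frac1{1+\phi},\quad\beta=0,
\end{equation}
with $m>0$. This {\em BBMB black hole} carries no electromagnetic field, but its metric is the extreme Reissner--Nordstr\"om metric. It is the earliest example of a black hole with scalar hair. The no-hair theorem for fields which are regular at the horizon (see \cite{Z}) does not apply to it, because $\phi$ diverges there while the geometry stays smooth. This leads to the following uniqueness problem (see \cite{XZ,BM,TSI1} and the survey \cite{HR}).

\begin{quote}
{\em Is the BBMB solution the only asymptotically flat black hole with conformal scalar hair? In particular, can such a black hole be non-spherical, rotate, or exist in higher dimensions?}
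\end{quote}

Under spherical symmetry the answer has long been known. Xanthopoulos and Zannias \cite{XZ} proved the uniqueness of (\ref{BBMB}), and Xanthopoulos--Dialynas \cite{XD} and Klim\v c\'{\i}k \cite{K} showed that it has no analogue for $n\ge4$. Without symmetry, the difficulty is that the system (\ref{field}) degenerates on the {\em critical set} $\{\phi^2=1\}$, which in (\ref{BBMB}) is the photon sphere $|x|=m$. The closest results that we know are due to Tomikawa, Shiromizu and Izumi \cite{TSI1,TSI2} (see also \cite{STIS}). For static solutions with $n=3$, they consider the region between infinity and a closed critical surface and prove that it is the corresponding part of (\ref{BBMB}). Their work does not treat the region inside that surface, nor the possibility that the critical set meets a horizon. As for rotation, Bhattacharya and Maeda \cite{BM} found an obstruction at first order in the angular momentum.

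Our first two results answer the question in the class (\ref{form}) when $n\ge4$, and when $n=3$ and the horizon is connected.

\begin{theorem}\label{higher}
On a black hole exterior with $n\ge4$, static or rotating and with any number of horizons, the conformal scalar field vanishes identically.
\end{theorem}

\begin{theorem}\label{unique}
Consider a black hole exterior with $n=3$ and connected horizon. Then either $\phi\equiv0$ and the spacetime is a vacuum, or $\beta=0$ and, up to isometry and the sign of $\phi$, the solution is the BBMB black hole (\ref{BBMB}).
\end{theorem}

For static vacuum black holes, connectedness of the horizon is a conclusion rather than a hypothesis \cite{BMA}. With a conformal scalar field this is no longer so, even in the static case.

\begin{theorem}\label{multi}
For each integer $p\ge1$ there is a static, real analytic black hole exterior with $n=3$, $\phi>0$ and exactly $p+1$ horizons. One of them is a degenerate Killing horizon with round sections, across which $\G$ and $1/\phi$ extend analytically. The other $p$ are bifurcate Killing horizons, across which $\G$ and $\phi$ extend analytically. Their sections are spheres if $p\le2$, and two spheres and $p-2$ tori if $p\ge3$.
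\end{theorem}

These solutions are explicit and have no conical singularities. The scalar field diverges only at the degenerate horizon, and it does so in the same way as in (\ref{BBMB}).

The three theorems have a common explanation. Bekenstein \cite{B1} observed, for $n=3$, that $(\G,\phi)\mapsto(\phi^{4/(n-1)}\G,1/\phi)$ takes solutions to solutions. We show that a solution which crosses the critical set smoothly is, near that set, {\em invariant} under this transformation composed with a reflection. Analytic continuation then produces, behind the critical set, an inverted copy of the asymptotically flat end. This copy is a degenerate horizon if $n=3$ and a curvature singularity if $n\ge4$. In spherical symmetry, continuations through the critical set were studied by Bronnikov \cite{Br}.

\section{Geometry of a conformal metric near the critical set}

On the open set $\{\phi>-1\}$ we put
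\begin{equation}\label{hat}
\Gh=(1+\phi)^{\frac4{n-1}}\G,\qquad h=\frac{1-\phi}{1+\phi}.
\end{equation}
The metric $\Gh$ is again of the form (\ref{form}), with the same shift and with spatial metric and lapse
$$
\gamma=(1+\phi)^{\frac4{n-1}}g,\qquad W=(1+\phi)^{\frac2{n-1}}V .
$$
Note that $S=\{\phi=1\}$ is the zero set of $h$, that $\phi>0$ means $|h|<1$, and that $h\mapsto-h$ corresponds to $\phi\mapsto1/\phi$. Away from $S$, the next lemma is the composition of Bekenstein's passage to a minimally coupled field \cite{B1} with the Kaluza--Klein ansatz. For us the point is that this composition is regular on $S$.

\begin{lemma}\label{conformal}
Where $\phi>-1$, the system (\ref{field}) is equivalent to
\begin{equation}\label{KK}
\widehat R=0,\qquad\widehat\Box h=0,\qquad h\,\Rich=\widehat\nabla dh .
\end{equation}
Where $h\ne0$, this says that $\Gh+h^2dy^2$ is Ricci flat. Moreover, where $\phi>0$, a solution of (\ref{field}) satisfies
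\begin{equation}\label{dual}
\Ric\big(\phi^{\frac4{n-1}}\G\big)=\phi^{-2}\Ric(\G).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=1+\phi$. The first two equations in (\ref{field}) say that the conformal wave operator of $\G$ annihilates $1$ and $\phi$. Equivalently, that of $\Gh$ annihilates $1/u=(1+h)/2$ and $\phi/u=(1-h)/2$, and these are the first two equations in (\ref{KK}). Assume that they hold. For any positive $f$ with $\Box f=0$, the transformation law of the Ricci tensor reads
$$
f^2\Ric\big(f^{\frac4{n-1}}\G\big)=f^2\Ric+T(f).
$$
With $f=\phi$, this and (\ref{field}) give (\ref{dual}). With $f=u$, it gives
$$
u^2\,\Rich=u^2\Ric+T(\phi)-2\nabla d\phi .
$$
Since $h=2/u-1$, the transformation law of the Hessian gives
\begin{align*}
u^3\,\widehat\nabla dh&=-2u\nabla d\phi+\frac{4(n+1)}{n-1}d\phi\otimes d\phi-\frac4{n-1}|d\phi|^2\G\\
&=2T(\phi)-2(1-\phi)\nabla d\phi .
\end{align*}
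Hence $u^2(\widehat\nabla dh-h\,\Rich)=T(\phi)-(1-\phi^2)\Ric$, which proves the equivalence. Finally, the Ricci tensor of $\Gh+h^2dy^2$ is $\Rich-h^{-1}\widehat\nabla dh-h\,\widehat\Box h\,dy^2$.
\end{proof}

We will need the analyticity theorem of M\"uller zum Hagen \cite{MH} in the following form.

\begin{lemma}\label{analytic}
On a smooth Ricci flat Lorentzian manifold, let $t$ be a function with $\Box t=0$, and let $Z$ be a Killing field with $Zt=1$ which is timelike at a point. Then, near that point, the metric is real analytic in a coordinate system having $t$ as one of its coordinates.
\end{lemma}

\begin{proof}
The wave operator is elliptic on $Z$-invariant functions. So $t$ can be completed to a coordinate system $(t,y^a)$ by $Z$-invariant solutions of $\Box y^a=0$. The components $\G_{\mu\nu}$ of the metric depend only on the $y^a$. The Einstein equations express $\G^{ab}\partial_a\partial_b\G_{\mu\nu}$ as an analytic function of these components and their first derivatives, and $(\G^{ab})$ is positive definite. Smooth solutions of such an elliptic system are analytic \cite{Mo}.
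\end{proof}

For a metric of the form (\ref{form}), such a pair $(t,Z)$ is always available. Indeed,
\begin{equation}\label{gradt}
\nabla t=-V^{-2}\Big(\partial_t-\sum_I\omega^I\eta_I\Big)
\end{equation}
is a combination of Killing fields with invariant coefficients, so $\Box t=0$. Also, for any $x_0\in M$, the Killing field $Z=\partial_t-\sum_I\omega^I(x_0)\eta_I$ is timelike over $x_0$.

\begin{proposition}\label{reflection}
On a black hole exterior, $\gamma$, $W$, $\beta$ and $h$ are real analytic on $\{\phi>-1\}$. The set $S$ is a smooth hypersurface, if it is not empty. Near each of its points, the reflection $\iota$ along the $\gamma$-geodesics normal to $S$ preserves $\gamma$, $W$ and $\beta$, and satisfies $h\circ\iota=-h$.
\end{proposition}

\begin{proof}
By (\ref{KK}), $h$ solves a linear homogeneous second order equation along each geodesic of $\Gh$. So the closed set $\{\phi=1,\ d\phi=0\}$ is also open, and it is empty by (A). Thus $S$ is a smooth hypersurface.

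The gradient of $h$ for $\Gh$ is orthogonal to the Killing fields $\partial_t$ and $\eta_I$. The $\Gh$-geodesics normal to $\R\times S$ therefore stay orthogonal to them. By (\ref{gradt}), they stay in the slices of constant $t$, and so they are geodesics of $\gamma$. Over a small connected open subset $S'\subset S$ we may then write
$$
\Gh=ds^2+k(s),\qquad|s|<\varepsilon,
$$
where $k(s)$ is a Lorentzian metric on $\R\times S'$ and the map $s\mapsto-s$ is $\mathrm{id}\times\iota$. With primes denoting $s$-derivatives, (\ref{KK}) implies
\begin{gather*}
h\Big(k''-k'k^{-1}k'+\tfrac12(\operatorname{tr}_kk')k'-2\Ric(k)\Big)+h'k'+2\nabla^kdh=0,\\
h''+\tfrac12(\operatorname{tr}_kk')h'+\Box_kh=0 .
\end{gather*}
Let $\sum_{j\ge0}k_js^j$ and $\sum_{j\ge1}h_js^j$ be the Taylor series of $k$ and $h$. Since $\widehat\nabla dh=0$ on $S$, the coefficient $h_1$ is a non-zero constant. For $j\ge1$, the term in $s^{j-1}$ of the first equation expresses $j^2h_1k_j$ by means of $k_0,\dots,k_{j-1},h_1,\dots,h_j$. The same term of the second one expresses $j(j+1)h_{j+1}$ by means of $k_0,\dots,k_j,h_1,\dots,h_j$. So both series are determined by $k_0$ and $h_1$. But $(k(-s),-h(-s))$ solves the same equations with the same $k_0$ and $h_1$. Therefore the series of $k$ is even and that of $h$ is odd.

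Now regard $(s,y)$, with $0\le s<\varepsilon$ and $y\in\R/2\pi\mathbb Z$, as polar coordinates on a disc $D$. Associate with the two sides of $S$ the metrics
$$
\G_\pm=ds^2+h_1^{-2}h(\pm s)^2dy^2+k(\pm s)\qquad\text{on } D\times\R\times S'.
$$
A smooth function of $s\ge0$ with even Taylor series is a smooth function of $s^2$. We apply this to $k(\pm s)$ and to $s^{-4}(h_1^{-2}h(\pm s)^2-s^2)$, and find that $\G_\pm$ are smooth at the centre of $D$. They are Ricci flat by Lemma \ref{conformal}. The fields $\partial_t$ and $\eta_I$ do not depend on $s$, so they are smooth Killing fields of $\G_\pm$, and the equation $\Box t=0$ holds at $s=0$ by continuity. By Lemma \ref{analytic}, both metrics are analytic.

Along a diameter of $D$, which is a geodesic, the components of $k(\pm s)$ and the function $h_1^{-2}h(\pm s)^2$ are scalar products of Jacobi fields. They are thus analytic in $s\in[0,\varepsilon)$. Their Taylor series do not depend on the sign, so $k(-s)=k(s)$ and $h(-s)=-h(s)$. This is the assertion about $\iota$.

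It follows that a neighbourhood of $\R\times S'$ in $(\mathcal V,\Gh)$ is isometric to the hypersurface $y\in\{0,\pi\}$ of $\G_+$. This hypersurface is the fixed point set of $y\mapsto-y$, so it is totally geodesic, hence analytic. The function $t$ is analytic, and so are the Killing fields $\partial_t$ and $\partial_y$ of the analytic metric $\G_+$. Since $h/h_1$ is the normal component of $\partial_y$, we conclude that $\gamma$, $W$, $\beta$ and $h$ are analytic near $S$. Away from $S$ we use in the same way the hypersurface $y=0$ of $\Gh+h^2dy^2$. The charts so obtained are analytically compatible, because isometries between analytic metrics are analytic.
\end{proof}

The next lemma allows us to continue this local symmetry, although $(M,\gamma)$ need not be complete. Let $(P,\gamma')$ be a connected analytic Riemannian $n$-manifold, with an analytic vector field $\beta'$ and analytic functions $W'>0$ and $h'$, where $|h'|<1$. A local isometry from an open subset of $P$ into $(\{\phi>0\},\gamma)$ will be called {\em admissible} if it pulls $(W,\beta,h)$ back to $(W',\beta',h')$.

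\begin{lemma}\label{continuation}
An admissible germ can be continued, through admissible germs, along any path in $P$.
\end{lemma}

\begin{proof}
Let $c:[0,1]\to P$ be a path, and suppose that the continuation $F_\tau$ exists for $\tau<\tau_0$. At the points $F_\tau(c(\tau))$, the functions $h$ and $W$ take values in compact subsets of $(-1,1)$ and $(0,\infty)$ respectively. Hence $\phi$ stays in a compact subset of $(0,\infty)$ and $V$ has a positive lower bound. By (A) and (B), these points lie in a compact subset of $\{\phi>0\}$. So there is an $\varepsilon>0$, independent of $\tau$, such that the $\varepsilon$-balls about $c(\tau)$ and $F_\tau(c(\tau))$ are normal balls. The analytic map $\exp\circ\,dF_\tau\circ\exp^{-1}$ extends $F_\tau$ to the first ball, and it is admissible by the identity principle. Thus the continuation reaches $\tau_0$, and passes it if $\tau_0<1$.
\end{proof}

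\begin{proposition}\label{mirror}
Consider a black hole exterior with $\phi\not\equiv0$. After changing the sign of $\phi$ if necessary, we have $\phi>0$ on $M$, and there is a local diffeomorphism $j:\operatorname{int}E\to M$ such that
\begin{equation}\label{inversion}
\phi\circ j=\frac1\phi,\qquad(\mathrm{id}\times j)^*\G=\phi^{\frac4{n-1}}\G,\qquad\mathcal K\circ j=\phi^{-4-\frac8{n-1}}\,\mathcal K .
\end{equation}
\end{proposition}

\begin{proof}
We first check that $\phi$ is unbounded. Since $\beta\phi=0$, the wave equation is $\dv_g(V\nabla\phi)=0$. For large $L$, let $\chi$ be the function which is $0$ where $\log V\le-2L$, is $1$ where $\log V\ge-L$, and is affine in $\log V$ in between. By the coarea formula and (C),
$$
\int_MV|\nabla\chi|^2=\frac1{L^2}\int_{e^{-2L}}^{e^{-L}}\Big(\int_{\{V=v\}}|\nabla V|\Big)\frac{dv}v\le\frac CL .
$$
We multiply the equation by $\chi^2\phi$ and integrate by parts. By (A) and (B) there are no boundary terms, and we obtain
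$$
\int_M\chi^2V|\nabla\phi|^2\le4\int_M\phi^2V|\nabla\chi|^2 .
$$
If $\phi$ were bounded, letting $L\to\infty$ would show that it is constant, and then zero by (A).

Changing its sign, we may therefore assume that $\phi$ takes the value $1$. Let $P$ be a component of $\{\phi>0\}$ which meets $S$, and equip it with the data $(\gamma,W,\beta,-h)$. By Proposition \ref{reflection}, $\iota$ is an admissible germ. By Lemma \ref{continuation}, there is an admissible germ $j$ at every point of $P$. Any such germ satisfies (\ref{inversion}). Indeed, the first two identities follow from (\ref{hat}), because $\mathrm{id}\times j$ preserves $\Gh$ and $h\circ j=-h$, and the third one follows from (\ref{dual}). As $\mathcal K$ is bounded, we get
\begin{equation}\label{decay}
|\mathcal K|\le C\phi^{4+\frac8{n-1}}\qquad\text{on }P.
\end{equation}

Suppose that $P\ne M$. Take a small geodesic ball in $P$ whose closure touches $\partial P$ at a point $x_*$. There $\phi=0$ and, by the Hopf lemma, $d\phi\ne0$. At this point, (\ref{field}) gives
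$$
\mathcal K(x_*)=\frac{4n(n+1)}{(n-1)^2}|d\phi|^4>0,
$$
which contradicts (\ref{decay}). So $P=M$. Finally, $\operatorname{int}E$ is simply connected, so an admissible germ at one of its points extends to the whole of it.
\end{proof}

\begin{remark}
For the solution (\ref{BBMB}), we have $W=1$, the metric $\gamma$ is the complete spatial Schwarzschild metric of mass $2m$, and $h$ is its static potential. The map $j$ is the inversion $x\mapsto m^2x/|x|^2$.
\end{remark}

\section{Proofs of Theorems \ref{higher} and \ref{unique}}

Let us assume that $\phi\not\equiv0$, and choose its sign as in Proposition \ref{mirror}. To prove Theorem \ref{higher}, we compare (\ref{decay}) with a lower bound for $\mathcal K$ near infinity. Since $0<\phi\le C|x|^{-1}$ on $E$, there is a sequence of points tending to infinity in $E$ at which
\begin{equation}\label{sequence}
|d\phi|\ge\frac{\phi}{2|x|}.
\end{equation}
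Otherwise, integrating $d\log\phi$ along a coordinate ray would give $\phi\ge c|x|^{-3/4}$. Let $e_0,\dots,e_n$ be an orthonormal frame for $\G$ with $e_0=V^{-1}(\partial_t-\beta)$. We have $e_0\phi=0$, so (A) gives
$$
\nabla d\phi(e_0,e_\mu)=-d\phi(\nabla_{e_\mu}e_0)=O(|x|^{1-n})\,|d\phi| .
$$
By (\ref{sequence}), $\phi\nabla d\phi(e_0,e_\mu)=o(|d\phi|^2)$ along our sequence. Then (\ref{field}) yields
$$
R_{00}=\Big(\frac2{n-1}+o(1)\Big)|d\phi|^2,\qquad R_{0a}=o(|d\phi|^2).
$$
Far enough along the sequence, we deduce that
$$
\mathcal K\ge R_{00}^2-2\sum_aR_{0a}^2\ge c\,\phi^4|x|^{-4},\qquad c>0 .
$$
Together with (\ref{decay}) and (A), this gives
$$
|x|^{-4}\le C\phi^{\frac8{n-1}}\le C'|x|^{-\frac{8(n-2)}{n-1}} .
$$
Hence $8(n-2)\le4(n-1)$, that is, $n=3$. This proves Theorem \ref{higher}.

\medskip

We turn to Theorem \ref{unique}. Now $n=3$ and $M$ has exactly two ends. Choose $R_1>R_0$ such that $\phi<1$ on the closure of $U=\{|x|>R_1\}\subset E$. Since $\phi\circ j\to\infty$ at infinity, $j$ is proper on $\overline U$. So the open set $j(U)$ is not relatively compact, and its boundary lies in the compact set $j(\partial U)$. It is disjoint from $U$, because $\phi>1$ on it. If $M\setminus(U\cup j(U))$ were not compact, $M$ would have a third end. Therefore
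$$
\Omega=\{\phi\le1\}=\{h\ge0\}
$$
is the union of $U$ and a compact set, and its boundary $S$ is smooth, compact and non-empty. In particular, no horizon is reached from within $\Omega$. Moreover $\Omega$ is connected: on a compact component the maximum principle would give $\phi\equiv1$, whereas $d\phi\ne0$ on $S$.

Consider the Ricci flat metric $\Gh+h^2dy^2$ over the interior of $\Omega$. Since $\beta h=0$, the second fundamental form of its slices of constant $t$ is, up to sign, $K=(2W)^{-1}\mathcal L_\beta\gamma$. It is trace free, because $\dv_\gamma\beta=0$. The momentum constraint and the lapse equation for maximal slices read
$$
\dv_\gamma(hK)=0,\qquad\dv_\gamma(h\nabla W)=hW|K|^2 .
$$
The first one implies $\dv_\gamma\big(hK(\beta,\cdot)\big)=hW|K|^2$. We integrate this over $\Omega$. The boundary term on $S$ vanishes with $h$, and the one at infinity vanishes because $|K||\beta|=O(|x|^{-3})$. Hence $K=0$. In the same way, integrating $\dv_\gamma\big(h(W-1)\nabla W\big)=h|\nabla W|^2$ gives $W\equiv1$ on $\Omega$. In the static case this is the relation $\phi=V^{-1}-1$ of \cite{TSI1}.

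Next, $\beta$ is a Killing field of $\gamma$ on $\Omega$, so $|\nabla\nabla\beta|\le C|x|^{-3}|\beta|$ on $U$. Both $\beta$ and $\nabla\beta$ tend to zero at infinity. Integrating twice along rays, we get
$$
\sup_{|x|\ge r}|\beta|\le\frac Cr\sup_{|x|\ge r}|\beta| .
$$
So the Killing field $\beta$ vanishes near infinity, and hence on $\Omega$. Equations (\ref{KK}) now reduce to
$$
h\Ric(\gamma)=\nabla dh,\qquad\Delta_\gamma h=0\qquad\text{on }\Omega .
$$

Thus $(\Omega,\gamma,h)$ is a static vacuum solution with one asymptotically flat end, where $h\to1$, and with a compact boundary, where $h=0$ and $dh\ne0$. The theorem of Bunting and Masood-ul-Alam \cite{BMA} states that such a solution, whether or not its boundary is assumed connected, is a Schwarzschild exterior of positive mass. (The asymptotic expansion assumed in \cite{BMA} follows from (A), by \cite{KO}.) So, for some $m>0$, there is an isometry $F$ onto $(\Omega,\gamma,h)$ from the part $|x|\ge m$ of
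$$
P=\R^3\setminus\{0\},\qquad\gamma'=\Big(1+\frac m{|x|}\Big)^4\delta,\qquad h'=\frac{|x|-m}{|x|+m}.
$$

It remains to go through $S$. If we put $W'=1$ and $\beta'=0$, then $F$ is admissible on $\{|x|>m\}$. Since $P$ is simply connected, Lemma \ref{continuation} extends it to an admissible map $F:P\to M$. As $(P,\gamma')$ is complete, this local isometry is a covering. The preimage of $\{h>0\}$ is $\{|x|>m\}$, on which $F$ is injective, so the covering has one sheet. Going back through (\ref{hat}), we find exactly (\ref{BBMB}). This proves Theorem \ref{unique}.

\section{Proof of Theorem \ref{multi}}

By Lemma \ref{conformal}, we need a static Ricci flat five-dimensional metric in which the circle of length $2\pi h$ collapses somewhere, that is, a Kaluza--Klein bubble. Proposition \ref{reflection} suggests doubling it across the bubble. We use the chains of black holes and bubbles of Emparan--Reall \cite{ER}, Elvang--Horowitz \cite{EH} and Elvang--Harmark--Obers \cite{EHO}. We recall these metrics and then check the regularity of the resulting four-dimensional spacetime.

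Let $N=\max(2,2p-1)$ and choose any real numbers $a_0<\dots<a_N$. They divide the boundary of the half-plane $\{(\rho,z):\rho\ge0\}$ into open intervals $I_0,\dots,I_{N+1}$, with $I_i=(a_{i-1},a_i)$ for $1\le i\le N$. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Put $v_0=v_{N+1}=e_3$ and, for $1\le i\le N$, put $v_i=e_1$ if $i$ is odd and $v_i=e_2$ if $i$ is even. We call $I_i$ a {\em horizon}, {\em critical} or {\em axis} interval according as $v_i$ is $e_1$, $e_2$ or $e_3$. There are $p$ horizon intervals and at least one critical interval. For $0\le i,l\le N$, set
\begin{gather*}
\varepsilon_i=v_{i+1}-v_i,\qquad r_i=\sqrt{\rho^2+(z-a_i)^2},\qquad\mu_i=r_i-(z-a_i),\\
Y_{il}=r_ir_l+(z-a_i)(z-a_l)+\rho^2=\frac{(\rho^2+\mu_i\mu_l)^2}{2\mu_i\mu_l}.
\end{gather*}
For $\rho>0$, define $W,h\in(0,1)$ and $\nu$ by
$$
W^2=\prod_{v_i=e_1}\frac{\mu_{i-1}}{\mu_i},\qquad h^2=\prod_{v_i=e_2}\frac{\mu_{i-1}}{\mu_i},\qquad e^{2\nu}=\prod_{i,l=0}^NY_{il}^{-\langle\varepsilon_i,\varepsilon_l\rangle/4},
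$$
and, with $\psi\in\R/2\pi\mathbb Z$, let
\begin{equation}\label{weyl}
\gamma=\frac1{W^2h^2}\Big(e^{2\nu}(d\rho^2+dz^2)+\rho^2d\psi^2\Big).
\end{equation}
Then $-W^2dt^2+h^2dy^2+\gamma$ is Ricci flat. Indeed, by \cite{ER}, the conditions for this are that $\log W$ and $\log h$ be axisymmetric harmonic functions on $\R^3$ and that
$$
2\nu=\nu[\log W]+\nu[\log h]+\nu[\log(Wh)],
$$
where $\nu[f]$ denotes a solution of Weyl's equations $\nu_\rho=\rho(f_\rho^2-f_z^2)$, $\nu_z=2\rho f_\rho f_z$. The functions $\log\mu_i$ are harmonic, and for $2f=\sum c_i\log\mu_i$ with $\sum c_i=0$ one has the classical solution $\nu[f]=-\frac14\sum c_ic_l\log Y_{il}$.

We now study these expressions near $I_i\cup\{a_i\}\cup I_{i+1}$, in the coordinates $\xi,\zeta\ge0$ given by
$$
\rho=\xi\zeta,\qquad z-a_i=\tfrac12(\xi^2-\zeta^2).
$$
We have $\xi=0$ on $I_i$, $\zeta=0$ on $I_{i+1}$, and $d\rho^2+dz^2=(\xi^2+\zeta^2)(d\xi^2+d\zeta^2)$. Write $A\simeq B$ when $A/B$ is a positive analytic function of $(\xi^2,\zeta^2)$. For $k<i<l$,
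\begin{gather*}
\mu_k\simeq\xi^2\zeta^2,\qquad\mu_i=\zeta^2,\qquad\mu_l\simeq1,\\
Y_{kl}\simeq\xi^2\zeta^2,\qquad Y_{ki}\simeq\xi^2,\qquad Y_{il}\simeq\zeta^2,\qquad Y_{ii}\simeq(\xi^2+\zeta^2)^2,
\end{gather*}
and $Y\simeq1$ when both indices are smaller, or both larger, than $i$. Put $\lambda_i=|v_i-e_3|^2\in\{0,2\}$. Using $\sum_{k<i}\varepsilon_k=v_i-e_3$, $\sum_{l>i}\varepsilon_l=e_3-v_{i+1}$ and $|\varepsilon_i|^2=2$, we obtain
$$
e^{2\nu}\simeq\frac{\xi^{\lambda_i}\zeta^{\lambda_{i+1}}}{\xi^2+\zeta^2},\qquad W^2h^2=\frac{\mu_0}{\mu_N}\simeq\xi^{\lambda_i}\zeta^{\lambda_{i+1}} .
$$
So, with $(X_1,X_2,X_3)=(W,h,\rho/(Wh))$,
\begin{equation}\label{corner}
\gamma=f\,(d\xi^2+d\zeta^2)+X_3^2d\psi^2,\qquad f\simeq1,\qquad X_a\simeq\xi^{\langle v_i,e_a\rangle}\zeta^{\langle v_{i+1},e_a\rangle}.
\end{equation}
On the axis intervals, $Y_{il}=2r_ir_l$ for all $i,l$, and then $\nu=0$ because $\sum\varepsilon_i=0$. By (\ref{weyl}) there is no conical singularity on these intervals. By continuity in (\ref{corner}), there is none at their endpoints.

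Take the product of the closed half-plane with the $\psi$-circle, collapse the circle over the closed axis intervals, and remove the part over the closed horizon intervals. The result is a three-manifold whose boundary is $\{h=0\}$. Let $M$ be its double. We extend $\gamma$ and $W$ evenly and $h$ oddly to the second sheet. In (\ref{corner}) this amounts to allowing negative values of the coordinate which vanishes on the critical interval. Hence $\gamma$, $W$ and $h$ are analytic on $M$, with $W>0$ and $|h|<1$. The pair $(-W^2dt^2+\gamma,h)$ solves (\ref{KK}) where $h\ne0$, and so everywhere. By Lemma \ref{conformal},
$$
\G=\Big(\frac{1+h}2\Big)^2\big(-W^2dt^2+\gamma\big),\qquad\phi=\frac{1-h}{1+h}>0
$$
is a static analytic solution of (\ref{field}) on $\R\times M$. It remains to examine the $p+2$ ends of $M$.

Each horizon interval gives a compact connected boundary surface of $M$. It is the double of a disc if the interval is next to the axis, and the double of an annulus otherwise. Let $w$ be the coordinate $\xi$ or $\zeta$ which vanishes on it. By (\ref{corner}), $g$, $\phi$ and $V/w>0$ are analytic and even in $w$. The five-dimensional vacuum equations give $\nabla dW=W(\Ric(\gamma)-h^{-1}\nabla dh)$, so $\nabla dW=0$ where $W=0$ and $h\ne0$. By continuity, $\kappa=|\nabla W|_\gamma=|\nabla V|_g$ is a positive constant on the whole surface. Thus $V^2=\kappa^2w^2g_{ww}+w^4G$, with $G$ analytic and even in $w$. In the coordinates $T=w\sinh\kappa t$ and $X=w\cosh\kappa t$, we have $w^2=X^2-T^2$ and
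$$
-V^2dt^2+g_{ww}dw^2=g_{ww}(dX^2-dT^2)-\kappa^{-2}G\,(X\,dT-T\,dX)^2 .
$$
So $\G$ and $\phi$ extend analytically across a bifurcate Killing horizon.

The two remaining ends are the infinities of the two sheets. There we write $\rho=r\sin\theta$, $z=r\cos\theta$ and $x=1/r$. The functions $xr_i$ and $x^2Y_{il}$ are positive and analytic in $(x,\cos\theta)$ near $x=0$. Moreover,
$$
\frac{\mu_{i-1}}{\mu_i}=\frac{r_{i-1}+r_i-(a_i-a_{i-1})}{r_{i-1}+r_i+(a_i-a_{i-1})},\qquad Y_{il}=2r_ir_l\big(1+O(x^2)\big).
$$
Hence $W$, $h$ and $\nu/(x^2\sin^2\theta)$ are analytic in $(x,\cos\theta)$. If $\sigma$ and $b$ are the total lengths of the horizon intervals and of the critical intervals, then
$$
W^2=1-\sigma x+O(x^2),\qquad h^2=1-bx+O(x^2).
$$
On the sheet where $h>0$, this gives (A). On the other sheet, $(1+h)/2=x\Theta$, where $\Theta$ is analytic and equals $b/4$ at $x=0$. Put $c=\sigma+b/2$, so that
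$$
Q=\frac{e^{2\nu}}{W^4h^2}=1+2cx+O(x^2).
$$
In terms of $\tau=t-r-c\log r$, we find
\begin{align*}
\Theta^{-2}\G={}&W^2\Big(-x^2d\tau^2+2(1+cx)\,d\tau\,dx+\frac{Q-(1+cx)^2}{x^2}\,dx^2\Big)\\
&+\frac{e^{2\nu}d\theta^2+\sin^2\theta\,d\psi^2}{W^2h^2}.
\end{align*}
This is an analytic Lorentzian metric across $x=0$. The hypersurface $x=0$ is a degenerate Killing horizon for $\partial_\tau=\partial_t$, and its sections are round spheres of radius $b/4$. The function $1/\phi=2x\Theta/(1-h)$ is analytic across it.

Conditions (B) and (C) follow from these extensions and from the compactness of the sections. This proves Theorem \ref{multi}.

\begin{remark}
In these examples the critical surface $\{\phi=1\}$ ends on the non-degenerate horizons instead of enclosing them, which is why the results of \cite{TSI1,TSI2} do not apply. Their mass is $\sigma/2+b/4$. For $p=1$ they form a two-parameter family of static binaries, and the formulas reduce to (\ref{BBMB}), with $m=b/4$, when $\sigma=0$.
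\end{remark}

\end{document}
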